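\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qustn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\HH}{{\mathcal H}}
\newcommand{\Cu}{\mathbb{C}_u}
\DeclareMathOperator{\supp}{supp}

\title{An elementary proof that warped cones of isometric actions lack geometric property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Toyota proved that geometric property (T) fails for the discretized warped cone of every free isometric action of a finitely generated group on a compact Riemannian manifold. We give a short proof, which tests the definition on an explicit family of tent functions. It needs no spectral theory, and its only analytic input is the volume of small balls.

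The same argument shows that, on a connected manifold, the action need not be free.
\end{abstract}

\tableofcontents

\section{Introduction}

Willett and Yu \cite{WY12II,WY14} defined geometric property (T) as a counterpart of Kazhdan's property for metric spaces. For sequences of finite graphs it is a strengthening of expansion, and a box space of a residually finite group has it exactly when the group is Kazhdan.

Roe's warped cones \cite{Roe05} are built from group actions on compact spaces and behave in many respects like box spaces. For instance, Vigolo \cite{Vig19} showed that measure preserving Lipschitz actions with spectral gap on compact manifolds give expanders. Winkel extended geometric property (T) to non-discrete spaces and asked how far the analogy goes.

\begin{qustn}[{\cite[Question~11.2]{Win21}}]
Must an ergodic action of a Kazhdan group by diffeomorphisms of a compact Riemannian manifold produce a warped cone with geometric property~(T)?
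\end{qustn}

Deng and Toyota \cite[Theorem~1.2]{DT26} showed that the answer is no: the property fails whenever a finitely generated dense subgroup of a compact Lie group acts by translations. Toyota then obtained the following generalization, which is the subject of this note.

\begin{thm}[{\cite[Theorem~1.3]{Toy26}}]\label{main}
Let a finitely generated group $G$ act freely by isometries on a compact Riemannian manifold $M$ of dimension $m\geq1$. Then, for every sequence of scales $t_n\to\infty$, geometric property (T) fails for the warped cone $\bigsqcup_n(M,\delta_n)$.
\end{thm}

The condition $m\geq 1$ is implicit in \cite{Toy26}; the statement is false for a point.

Toyota's proof reduces to ergodic actions, for which $M$ is homogeneous, and passes to a crossed product. It identifies invariant Hilbert--Schmidt kernels with functions fixed by a point stabilizer, compares a local Laplacian with the heat semigroup, and concludes by Weyl's law.

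We avoid these steps by writing down almost invariant vectors. To each point $x$ we attach the tent function of height and radius $R$ centred at $x$, in the rescaled metric. The group permutes the tents exactly, and a step of bounded length changes a tent by a relative amount $O(1/R)$. On the other hand, a shift by $2R$ in a coordinate chart makes a tent orthogonal to itself. Geometric property (T) does not allow both to happen for large $R$.

Several ingredients come from earlier work. Our representation is a discrete version of the one on Hilbert--Schmidt kernels found by Deng and Toyota \cite{DT26} and used in \cite{Toy26}. Lemma~\ref{unique} is the isometric case of an observation of Sawicki and Wu \cite[Proposition~3.10]{SW21}, that $G\times M$ is an asymptotically faithful cover of the warped cone. Lifting operators along such covers is a technique of \cite{WY12I}, and related twisted representations appear in \cite{Win24}. Tent functions are the usual witnesses of property A under polynomial growth. What is new is their use in place of the spectral analysis. We prove all of these ingredients in the form needed. The one result quoted in the proof of Theorem~\ref{main} is that geometric property (T) may be checked on a discretization.

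Finally, the argument tolerates fixed points, which gives an extension not covered by \cite{DT26,Toy26}.

\begin{thm}\label{nonfree}
If $M$ is connected, the conclusion of Theorem~\ref{main} holds for every isometric action of a finitely generated group, free or not.
\end{thm}

\section{Preliminaries on warped cones and geometric property (T)}

Distances may be infinite. A set $E$ of pairs of points of a metric space is \emph{controlled} if the distance is bounded on $E$. It is moreover \emph{generating} if each controlled set lies in some finite composition $E\circ\dots\circ E$.

\subsection{Warped cones}

Let $d$ and $\mu$ be the Riemannian distance and volume of $M$. Let $G$ act on $M$ by isometries, and let $|\cdot|$ be the word length for a finite symmetric generating set. Put $d_n:=t_nd$.

\begin{dfn}[\cite{Roe05,Vig19}]
The \emph{warped distance} $\delta_n(x,y)$ is the infimum of the costs of chains from $y$ to $x$, where a move in $M$ costs its $d_n$-length and a jump $z\mapsto gz$ costs $|g|$. The (discretized) \emph{warped cone} is $X:=\bigsqcup_n(M,\delta_n)$, with infinite distance between distinct levels.
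\end{dfn}

As $G$ acts by isometries, all the jumps in a chain can be made first. Hence
\begin{equation}\label{cost}
\delta_n(x,y)=\min_{g\in G}c_n(x,g,y),\qquad\text{where }\ c_n(x,g,y):=|g|+d_n(x,gy),
\end{equation}
and we have
\begin{equation}\label{subadd}
c_n(x,gh,z)\leq c_n(x,g,y)+c_n(y,h,z),\qquad c_n(y,g^{-1},x)=c_n(x,g,y).
\end{equation}

Rescaling a small cube in a coordinate chart, we fix $s,K>0$ and a map $\varphi:[0,s]^m\to M$ with
\[
|u-u'|\leq d(\varphi(u),\varphi(u'))\leq K|u-u'|.
\]
The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide positive constants that depend only on $M$ and $\varphi$. By compactness, the open $d_n$-balls satisfy
\begin{equation}\label{volume}
\mu(B_n(x,r))\asymp (r/t_n)^m\qquad(x\in M,\ 0<r\leq t_n).
\end{equation}

The grid $\varphi([0,s]^m\cap t_n^{-1}\mathbb Z^m)$ is $1$-separated for $d_n$. Enlarge it to a maximal $1$-separated set $Z_n\subseteq (M,d_n)$, and put
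\[
Z:=\bigsqcup_n(Z_n,\delta_n),\qquad E:=\bigsqcup_n\{(x,y)\in Z_n\times Z_n:\delta_n(x,y)\leq3\}.
\]
Every point of $M$ is within $d_n$-distance $1$ of $Z_n$, so $Z$ is coarsely equivalent to $X$. The balls $B_n(x,\frac12)$, $x\in Z_n$, are disjoint, so \eqref{volume} gives
\begin{equation}\label{count}
|Z_n|\lesssim t_n^m\qquad\text{for large }n.
\end{equation}
It also bounds the number of points of $Z_n$ in a $d_n$-ball of any fixed radius, uniformly in $n$. By \eqref{cost} the same then holds for $\delta_n$-balls, that is, $Z$ has bounded geometry. Lastly, $E$ is generating. Indeed, by \eqref{cost}, points at $\delta_n$-distance at most $L$ are joined by at most $L+1$ steps of $\delta_n$-length at most $1$, and the intermediate points can be replaced by nearby points of $Z_n$.

\subsection{Geometric property (T)}

Let $\Cu[Z]$ be the $*$-algebra of complex matrices $T=(T_{xy})_{x,y\in Z}$ with bounded entries and controlled support $\supp T=\{(x,y):T_{xy}\neq0\}$. A bijection $\tau:A\to B$ between subsets of $Z$ that moves points a bounded distance defines a \emph{partial translation} $v\in\Cu[Z]$, with $v_{\tau y,y}=1$ for $y\in A$ and all other entries $0$. This is a partial isometry, and $vv^*$ is the diagonal matrix $1_B$.

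A \emph{representation} is a unital $*$-homomorphism $\rho:\Cu[Z]\to B(\HH)$. We write $\HH_c$ for the space of \emph{invariant} vectors, those killed by $\rho(vv^*-v)$ for every partial translation $v$.

\begin{dfn}[{\cite[Section~3]{WY14}}]\label{T}
The space $Z$ has \emph{geometric property (T)} if each controlled generating set $F$ admits a constant $\kappa>0$ as follows: for every representation $\rho$ and every $\xi\in\HH_c^\perp$, some partial translation $v$ supported in $F$ satisfies $\|\rho(vv^*-v)\xi\|\geq\kappa\|\xi\|$.
\end{dfn}

Winkel's definition for non-discrete spaces of bounded geometry, which is the one used in \cite{DT26,Toy26}, extends this one and is invariant under coarse equivalence \cite[Theorem~8.6]{Win21}. Thus $X$ has geometric property (T) if and only if $Z$ does. We use the definition in the following form.

\begin{lem}\label{poincare}
If $Z$ has geometric property (T), there is $\kappa>0$ such that every representation $\rho$, every $\xi\in\HH$ and every partial translation $w$ satisfy
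\[
\|\rho(ww^*-w)\xi\|\leq\frac2\kappa\,\sup_{v}\|\rho(vv^*-v)\xi\|,
\]
where $v$ ranges over the partial translations supported in $E$.
\end{lem}

\begin{proof}
Subtracting an invariant vector from $\xi$ changes neither side, so we may assume $\xi\in\HH_c^\perp$. The left side is at most $2\|\xi\|$, and Definition~\ref{T} applies with $F=E$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

In this section the action is free.

\begin{lem}\label{unique}
Fix $L>0$. For all large $n$ and all $x,y\in M$, at most one $g\in G$ satisfies $c_n(x,g,y)\leq L$.
\end{lem}

\begin{proof}
If $g\neq h$ both do, then $g^{-1}x$ and $h^{-1}x$ are within $d_n$-distance $L$ of $y$. So $k:=gh^{-1}\neq e$ satisfies $|k|\leq2L$ and $d(x,kx)\leq 2L/t_n$. There are finitely many such $k$, and $\min_{z\in M}d(z,kz)>0$ for each, by freeness and compactness. This is impossible for large $n$.
\end{proof}

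For $x,y\in Z_n$ at finite distance, choose $g_{xy}\in G$ attaining the minimum in \eqref{cost}. Note that $g_{xx}=e$. By \eqref{subadd} and Lemma~\ref{unique} applied to $2L$, for each $L$ and all large $n$ we have
\begin{equation}\label{cocycle}
g_{xy}g_{yz}=g_{xz},\quad g_{yx}^{-1}=g_{xy}\qquad\text{whenever }\delta_n(x,y),\,\delta_n(y,z)\leq L.
\end{equation}

Let $\lambda$ be the unitary representation of $G$ on $L^2(M)$ given by $\lambda(g)f=f\circ g^{-1}$. For $T\in\Cu[Z]$, define an operator on $\HH_n:=\ell^2(Z_n;L^2(M))$ by
\[
(\rho_n(T)\eta)(x):=\sum_{y\in Z_n}T_{xy}\,\lambda(g_{xy})\,\eta(y).
\]
Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. Let $\HH$ be the ultraproduct of the $\HH_n$: the Hilbert space of bounded sequences $(\eta_n)$, with $\|(\eta_n)\|=\lim_{\mathcal U}\|\eta_n\|$, modulo null sequences.

\begin{lem}\label{rep}
The formula $\rho(T)(\eta_n):=(\rho_n(T)\eta_n)$ defines a representation of $\Cu[Z]$ on $\HH$.
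\end{lem}

\begin{proof}
By bounded geometry there is $N$ such that $T$ has at most $N$ non-zero entries in each row and column. The Cauchy--Schwarz inequality gives $\|\rho_n(T)\|\leq N\sup|T_{xy}|$, so $\rho(T)$ is well defined and bounded. Each $\rho_n$ is linear and unital. For fixed $T,T'$, the identities \eqref{cocycle} give $\rho_n(TT')=\rho_n(T)\rho_n(T')$ and $\rho_n(T^*)=\rho_n(T)^*$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an integer $R\geq1$. For $x\in M$, consider the tent function
\[
f_x(z):=\max\{R-d_n(x,z),\,0\},
\]
whose dependence on $n$ and $R$ we suppress. As the action is isometric, $\lambda(g)f_x=f_{gx}$. The function $f_x$ vanishes outside $B_n(x,R)$, is at most $R$, and is at least $R/2$ on $B_n(x,R/2)$. Also $|f_x-f_y|\leq d_n(x,y)$ pointwise. So for large $n$, \eqref{volume} gives
\begin{equation}\label{tent}
\|f_x\|^2\asymp R^2\,(R/t_n)^m,\qquad \|f_x-f_y\|^2\lesssim d_n(x,y)^2\,(R/t_n)^m.
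\end{equation}

Define $\xi_n\in\HH_n$ by $\xi_n(x):=f_x$. By \eqref{count} and \eqref{tent} the sequence $(\xi_n)$ is bounded, so it defines a vector $\xi\in\HH$. If $v$ is the partial translation of $\tau:A\to B$, then by the definition of $\rho_n$,
\begin{equation}\label{defect}
\|\rho_n(vv^*-v)\xi_n\|^2=\sum_{y\in A\cap Z_n}\big\|f_{\tau y}-f_{g_{\tau y,y}\,y}\big\|^2.
\end{equation}

Suppose first that $v$ is supported in $E$. Then $d_n(\tau y,\,g_{\tau y,y}\,y)\leq\delta_n(\tau y,y)\leq3$. By \eqref{tent} and \eqref{count}, the sum \eqref{defect} has $\lesssim t_n^m$ terms, each $\lesssim(R/t_n)^m$. Therefore
\begin{equation}\label{upper}
\|\rho(vv^*-v)\xi\|^2\lesssim R^m.
\end{equation}

Next let $w$ be the partial translation that shifts the grid in each $Z_n$ by $2R$ steps:
\[
\tau(\varphi(u)):=\varphi(u+2Rt_n^{-1}e_1),
\]
defined for those $u\in[0,s]^m\cap t_n^{-1}\mathbb Z^m$ whose shift stays in the cube. For large $n$ there are at least $(st_n/2)^m$ such $u$. We have
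\[
2R\leq d_n(\tau y,y)\leq 2KR.
\]
The upper bound shows that $w$ is indeed a partial translation and, by Lemma~\ref{unique}, that $g_{\tau y,y}=e$ for large $n$. The lower bound shows that $f_{\tau y}\perp f_y$. So for $w$ the sum \eqref{defect} has $\gtrsim t_n^m$ terms, each $\gtrsim R^2(R/t_n)^m$ by \eqref{tent}. Therefore
\begin{equation}\label{lower}
\|\rho(ww^*-w)\xi\|^2\gtrsim R^{m+2}.
\end{equation}

If $Z$ had geometric property (T), then Lemma~\ref{poincare}, \eqref{upper} and \eqref{lower} would give $R^{m+2}\lesssim\kappa^{-2}R^m$ for every $R$, which is false.
\end{proof}

\section{Warped cones for non-free isometric actions}

Freeness was used only in Lemma~\ref{unique}. In general that lemma fails at a vanishing proportion of the points, and these can be ignored.

\begin{proof}[Proof of Theorem~\ref{nonfree}]
By \eqref{cost}, replacing $G$ and its generators by their images in the isometry group does not change $\delta_n$. So we may assume that the action is faithful. The components of the fixed set of an isometry are closed totally geodesic submanifolds \cite[Chapter~II, Theorem~5.1]{Kob72}. As $M$ is connected, the fixed set of each $k\neq e$ therefore has measure zero. Put
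\[
N_n(L):=\{x\in Z_n:\ d_n(x,kx)\leq L\text{ for some }k\neq e\text{ with }|k|\leq L\}.
\]
The disjoint balls $B_n(x,\frac12)$, $x\in N_n(L)$, lie in the union over these finitely many $k$ of the sets $\{z:d(z,kz)\leq(L+1)/t_n\}$. The measure of this union tends to $0$, so $|N_n(L)|=o(t_n^m)$ by \eqref{volume}.

The proof of Lemma~\ref{unique} gives its conclusion for $x\in Z_n\setminus N_n(2L)$, so \eqref{cocycle} holds for $x\notin N_n(4L)$. Define $\rho_n$ and $\rho$ as before. If $T,T'$ are supported on pairs at distance at most $L$, then the operators
\[
\rho_n(TT')-\rho_n(T)\rho_n(T')\qquad\text{and}\qquad\rho_n(T^*)-\rho_n(T)^*
\]
take values in the functions supported on $N_n(4L)$.

Let $\HH_0\subseteq\HH$ be the closure of the space of sequences $(\eta_n)$ with
\[
\sup_n\,\max_{x\in Z_n}\,t_n^m\|\eta_n(x)\|^2<\infty.
\]
This condition is preserved by $(\rho_n(T))$ and $(\rho_n(T)^*)$, since their rows have boundedly many non-zero entries, of bounded norm. A sequence that satisfies it and is supported on the sets $N_n(4L)$ is null. Hence $\rho$ restricts to a representation on $\HH_0$.

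The vector $\xi$ of Section~\ref{proof} lies in $\HH_0$ by \eqref{tent}, and the proof of \eqref{upper} is unchanged. For \eqref{lower}, discard from \eqref{defect} the $o(t_n^m)$ terms with $\tau y\in N_n(4KR)$; the others still have $g_{\tau y,y}=e$. Lemma~\ref{poincare} gives the same contradiction.
\end{proof}

\begin{thebibliography}{WY12b}

\bibitem[DT26]{DT26}
J.~Deng and R.~Toyota, \emph{Non-geometric property (T) of warped cones}, Groups Geom. Dyn. (2026), DOI 10.4171/GGD/960; arXiv:2503.04578.

\bibitem[Kob72]{Kob72}
S.~Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.

\bibitem[Roe05]{Roe05}
J.~Roe, \emph{Warped cones and property A}, Geom. Topol. \textbf{9} (2005), 163--178.

\bibitem[SW21]{SW21}
D.~Sawicki and J.~Wu, \emph{Straightening warped cones}, J. Topol. Anal. \textbf{13} (2021); arXiv:1705.06725.

\bibitem[Toy26]{Toy26}
R.~Toyota, \emph{Warped cones associated to isometric free actions do not have geometric property (T)}, arXiv:2608.24652 (2026).

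\bibitem[Vig19]{Vig19}
F.~Vigolo, \emph{Measure expanding actions, expanders and warped cones}, Trans. Amer. Math. Soc. \textbf{371} (2019), 1951--1979.

\bibitem[Win21]{Win21}
J.~Winkel, \emph{Geometric property (T) for non-discrete spaces}, J. Funct. Anal. \textbf{281} (2021), 109148.

\bibitem[Win24]{Win24}
J.~Winkel, \emph{Cycles in graphs with geometric property (T)}, Groups Geom. Dyn. \textbf{18} (2024), 361--377.

\bibitem[WY12a]{WY12I}
R.~Willett and G.~Yu, \emph{Higher index theory for certain expanders and Gromov monster groups, I}, Adv. Math. \textbf{229} (2012), 1380--1416.

\bibitem[WY12b]{WY12II}
R.~Willett and G.~Yu, \emph{Higher index theory for certain expanders and Gromov monster groups, II}, Adv. Math. \textbf{229} (2012), 1762--1803.

\bibitem[WY14]{WY14}
R.~Willett and G.~Yu, \emph{Geometric property (T)}, Chin. Ann. Math. Ser. B \textbf{35} (2014), 761--800; arXiv:1311.6197.

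\end{thebibliography}

\end{document}
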